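# Modulator-free quantum key distribution with an arbitrary extinction ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulator-free transmitters for quantum key distribution emit residual pulses that depend on Alice's settings. The existing analysis needs these pulses attenuated by 70–90 dB to approach ideal performance. Here we derive closed-form decoy-state bounds whose penalty is linear in the leaked intensity. In the examples we evaluate, they certify over 80% of the single-photon yield with 30 dB at 100 km and with 50 dB at 200 km. For the injection-locked transmitter, an attack within the established leakage model shows that the penalty is optimal to leading order. It also limits the decoy-state protocol to a rate $O(\eta^2)$ in the transmittance $\eta$, whatever the security proof. We then overcome this limit with a new protocol for the same hardware, which needs no attenuation of the residual pulses. It is secure against general attacks in the finite-key regime. Its rate is $\Omega(\eta/\ln(1/\eta))$ with the injection-locked transmitter and $\Omega(\eta/\ln^3(1/\eta))$ with the fully passive one.

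## I. Introduction

A security proof of quantum key distribution (QKD) applies to an implementation only if it accounts for all the light that leaves the transmitter [1]. Optical modulators are a particular concern, because an eavesdropper, Eve, can read their settings with a Trojan-horse attack [2].

Two families of transmitters avoid encoding with modulators. Fully passive transmitters interfere pulses with random phases and post-select the result [3,4]. Transmitters based on optical injection locking (OIL) set the phases through the laser drive [5]. The implementations in [4,5], however, also produce unused pulses. An intensity modulator (IM) with a fixed driving pattern attenuates them, but cannot remove them.

Navarrete, Zapatero and Curty [6] proved asymptotic security in the presence of these pulses with the quantum-coin argument [7,8]. They report nearly ideal rates above about 70 dB of attenuation (90 dB for the passive transmitter), and a sharp drop at about 30 dB. Later frameworks treat general source imperfections in the finite-key regime [9–11]. When the side channel is described only by a fidelity, as in [9,10], it must be very weak to allow long distances. Tamaki *et al.* [12] instead proposed a different source, with two independent lasers and feed-forward phase control, that has no residual pulses.

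In this work we improve the results of [6] for the existing transmitters in three ways.

1. We replace the quantum-coin linear programs with closed-form bounds whose penalty is linear in the leaked intensity (Results 1 and 2).
2. For the OIL decoy-state protocol, we prove an upper bound that applies to every analysis in the leakage model of [6]. It matches our penalty and forces a rate $O(\eta^2)$ at any fixed extinction ratio (Result 3).
3. We give a protocol whose rate is linear in $\eta$ up to logarithms for every extinction ratio, even without the IM (Results 4 and 5).

The first result extends the standard vacuum-and-weak-decoy bounds [13]. The third uses the loss-tolerant idea of writing virtual states in terms of emitted ones [14], and the local virtual measurements of Zhou, Sasaki and Koashi [15]. Coherent test states have been used before to constrain Eve, either tomographically with amplitudes that cover the complex plane [16], or numerically with a few states [17]. Here Alice varies only the phases of the pulses, so such tomography is unavailable. We use instead that Eve's response is almost a trigonometric polynomial of low degree.

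Sections II and III treat the decoy-state protocol with the two transmitters. Section IV introduces the new protocol, Sec. V evaluates the bounds, and Sec. VI concludes. The longer proofs are in the Appendices.

## II. Passive transmitter based on post-selection

Throughout, we keep the device assumptions of [6]. The laser pulses are coherent states of equal intensity, and Alice's phase control and classical measurements are exact. Bob's detection efficiency is independent of his basis, and he assigns double clicks at random. We write $z_j=e^{i\phi_j}$ for the phase factors of the pulses, $\mu$ for the maximum intensity of an output time bin, and $\kappa\in(0,1]$ for the transmittance of the IM while it blocks. The function $h$ is the binary entropy, with $h(x)=1$ for $x>1/2$.

The protocol for the transmitter of [4] is as follows.

1. *State preparation.* Four pulses with independent uniform phases enter an asymmetric interferometer. The early and late signal modes have amplitudes
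$$\alpha_e=\tfrac{\sqrt\mu}{2}(z_1+z_2),\qquad \alpha_l=\tfrac{\sqrt\mu}{2}(z_3+z_4).$$
Alice learns $\mu_e=|\alpha_e|^2$, $\mu_l=|\alpha_l|^2$ and the relative phase $\phi$ up to its sign.
2. *Post-selection.* The key ($Z$) regions are two sets of values $(\mu_e,\mu_l)$ that are exchanged by $e\leftrightarrow l$, with $\mu_e>\mu_l$ for bit 0. The test ($X$) regions are narrow windows around $\mu_e=\mu_l=I/2$ and $\phi\in\{0,\pi\}$, where $I\in\{I_0,I_1,0\}$ and $I_0>I_1>0$. All regions are disjoint.
3. *Measurement and sifting.* Bob measures in $Z$ or $X$. Alice discards each round with probability $p_0$ without revealing its setting. The other rounds are sifted as usual.
4. *Post-processing.* The users estimate the parameters below, and perform error correction, verification and privacy amplification.

Here and in Sec. III the number of rounds tends to infinity. Afterwards $p_0$, the widths of the test windows and the test probabilities tend to zero.

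### A. Information leakage

A residual pulse has amplitude $\sqrt{\kappa\mu}\,(z_j+z_{j+1})/2$, where the two factors may belong to adjacent rounds. Following [6], we give Eve two modes with amplitudes $\sqrt{\kappa\mu/2}\,z_j$ and $\sqrt{\kappa\mu/2}\,z_{j+1}$ instead. She can recover the actual pulse with a beamsplitter. We call this the *leakage model*. It makes the rounds independent, and each round leaks a total intensity $\mu_L=2\kappa\mu$.

Consider the sum and difference of the leakage modes of $z_1$ and $z_2$. The sum mode has amplitude $\sqrt\kappa\,\alpha_e$. Together with $e$ it forms a fixed mode $S_e$ of amplitude $\sqrt{1+\kappa}\,\alpha_e$. The difference mode $D_e$ has amplitude $\sqrt{\kappa\mu}\,(z_1-z_2)/2$, which is in quadrature with $\alpha_e$. The same holds for $l$, so the emitted state is

$$
\bigotimes_{x=e,l}\big|\sqrt{(1+\kappa)\mu_x}\,e^{i\phi_x}\big\rangle_{S_x}\big|is_x\sqrt{\kappa(\mu-\mu_x)}\,e^{i\phi_x}\big\rangle_{D_x},\tag{1}
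$$

where $\phi_x=\arg\alpha_x$ and $s_x=\pm1$.

### B. Post-selected states

Exchanging $z_1$ and $z_2$ flips $s_e$ and leaves Alice's data unchanged. Hence, as noted in [6], $s_e$ and $s_l$ are independent uniform signs. Averaging over them removes all coherence between even and odd photon numbers in each $D_x$. Averaging over the global phase removes all coherence between different total photon numbers.

The key regions do not restrict $\phi$, so their single-photon part is also diagonal in $|S_e\rangle,|S_l\rangle$. Thus a round is a key round in which Alice emits exactly $|S_e\rangle$ for bit 0, or $|S_l\rangle$ for bit 1, with probability $(1+\kappa)e^{-\mu_L}p_1$, where

$$
p_1=\mathbb E\big[\mathbf 1_{\rm key}\,e^{-\mu_e-\mu_l}\max(\mu_e,\mu_l)\big].\tag{2}
$$

As in the refined analysis of [6], we extract key only from these emissions. Their virtual $X$-basis states are $(|S_e\rangle\pm|S_l\rangle)/\sqrt2$.

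For a test state, fix the bit value and the product $s_es_l$. Equation (1) then becomes

$$
\rho_I=\mathbb E_{\vartheta,s}\,\hat P\Big[\big|\sqrt{(1+\kappa)I}\,e^{i\vartheta}\big\rangle_S\big|is\sqrt{\nu_I}\,e^{i\vartheta}\big\rangle_D\Big],\qquad \nu_I=\mu_L-\kappa I.\tag{3}
$$

Here $\hat P[|\psi\rangle]=|\psi\rangle\langle\psi|$, the phase $\vartheta$ and the sign $s$ are uniform, and the modes $S$ and $D$ do not depend on $I$. Moreover, $|1,0\rangle_{SD}$ is exactly the corresponding virtual state.

### C. Security

Define

$$
c_1=\frac{I_0}{I_1(I_0-I_1)},\qquad c_0=\frac{I_1}{I_0(I_0-I_1)},\qquad d=\sum_{j=0,1}\nu_{I_j}\sqrt{c_je^{I_j}/2}.
$$

Let $\mathcal L[F]=c_1F_{I_1}-c_0F_{I_0}-(c_1-c_0)F_0$ be the leakage-free estimator of [13].

**Result 1 (Decoy-state bounds).** *Let $0\le\Pi\le\mathbb 1$, $F_I=e^I\,\mathrm{Tr}[\Pi\rho_I]$ and $y=(1+\kappa)e^{-\mu_L}\langle1,0|\Pi|1,0\rangle$. Then*

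$$
y\ge \mathcal L[F]-c_1\nu_{I_1}(e^{I_1}-1+\mu_L)-d^2-2d\sqrt{c_0F_{I_0}},\tag{4}
$$

$$
y\le \frac{F_{I_1}-F_0+\mu_L^2/2}{I_1}+\kappa\min\{1,F_0/\mu_L\}.\tag{5}
$$

Let $Q_I$ and $E_IQ_I$ be the gain and the error probability of the test rounds, averaged over the bit value. Let $Y^{\rm L}$ be the right side of (4) with $F_I=e^IQ_I$. Let $\Gamma^{\rm U}$ be the right side of (5) with $F_I=e^IE_IQ_I$.

**Result 2 (Secret-key rate).** *If $Y^{\rm L}>0$, the asymptotic rate against general attacks satisfies*

$$
R\ge p_1Y^{\rm L}\big[1-h(\Gamma^{\rm U}/Y^{\rm L})\big]-p_Zf\,Q_Z\,h(E_Z),\tag{6}
$$

*where $p_Z$, $Q_Z$ and $E_Z$ are the probability, gain and error rate of the key rounds, and $f$ is the error-correction efficiency.*

Both results are proved in Appendix A. For fixed intensities, the corrections in (4) and (5) are $O(\kappa)$. By comparison, a quantum-coin constraint with infidelity of order $\kappa$ lets two yields of size $\eta$ differ by an amount of order $\sqrt{\kappa\eta}$.

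## III. Transmitter based on optical injection locking

### A. Transmitted states

The transmitter of [5] emits three pulses per round, with a random global phase and controlled relative phases. The signal amplitudes are $\alpha_e=\sqrt\mu(z_1+z_2)/2$ and $\alpha_l=\sqrt\mu(z_2+z_3)/2$. The leakage model adds two modes with amplitudes $\sqrt{\kappa\mu/2}\,z_1$ and $\sqrt{\kappa\mu/2}\,z_3$, so now $\mu_L=\kappa\mu$. The settings are:

- *Key:* $z_1=-z_3=\pm iz_2$, which has intensity $\mu$.
- *Test:* $z_3=-z_2$ and $z_1=z_2e^{\pm i\varphi}$ for bit 0, with $z_1\leftrightarrow z_3$ for bit 1. The intensity is $I=\mu\cos^2(\varphi/2)$, and $I_0=\mu$.

Our only change to the settings of [6] is that Alice picks the sign of $\varphi$ at random and keeps it secret.

The difference of the two leakage modes, which we denote by $|-\rangle$, has amplitude $\sqrt\kappa(\alpha_e-\alpha_l)$. Their sum $D$ has amplitude $\sqrt{\kappa\mu}(z_1+z_3)/2$. Define

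$$
|S_e\rangle=\frac{|e\rangle+\sqrt\kappa|-\rangle}{\sqrt{1+\kappa}},\qquad |S_l\rangle=\frac{|l\rangle-\sqrt\kappa|-\rangle}{\sqrt{1+\kappa}}.
$$

The test states then have the form (3), with $S=S_e$ or $S=S_l$.

In key rounds $D$ is empty. With probability $(1+\kappa)e^{-\mu_L}\mu e^{-\mu}$, Alice emits one photon in the state $(|S_e\rangle\mp i|S_l\rangle)/\sqrt2$. These vectors are normalized because $\langle S_e|S_l\rangle$ is real. Their virtual states are $|S_e\rangle$ and $|S_l\rangle$, each with probability $1/2$.

### B. Security

The proof of Result 2 uses only these properties. It therefore also holds for this transmitter, with $p_1=\mu e^{-\mu}$ and $p_Z=1$. The next result, proved in Appendix B, limits any further improvement.

**Result 3 (Limit of the decoy-state protocol).** *Consider this protocol in the leakage model, with any number of test intensities and with or without the random sign. Suppose that the statistics are those of a channel of transmittance $\eta$. Then every secure key rate satisfies*

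$$
R\le\mu e^{-\mu}(\eta-g)+\eta^2,\qquad g=\min\Big\{\eta,\ (1-\eta)\mu_Le^{-\mu_L},\ \tfrac12(1-\eta)^2\mu\Big\}.\tag{7}
$$

*In particular, $R\le4\eta^2/\kappa$ for every $\mu$ and every $\eta\le0.1$.*

To compare the two bounds, take a noiseless channel, fix $\mu$, and let $\eta\to0$ with $\mu_L/\eta$ fixed. Choose $I_1=\sqrt{\mu_L}$. Then $\nu_{I_0}=0$, $c_1\nu_{I_1}=\mu_L/I_1$ and $\mathcal L[F]=\eta[1-O(I_1)]$. This gives $Y^{\rm L}=\eta-\mu_L+o(\eta)$ and $\Gamma^{\rm U}=o(\eta)$. Equations (6) and (7) therefore determine the optimal rate:

$$
R=\mu e^{-\mu}\max\{\eta-\mu_L,0\}+o(\eta).\tag{8}
$$

## IV. Operation without the intensity modulator

Result 3 shows that a better scaling in the leakage model requires a different protocol. We now give one for both transmitters.

### A. Transmitted states

We hand Eve the pulses *before the interferometer*,

$$
|\psi\rangle=\bigotimes_j|\sqrt\mu\,z_j\rangle.\tag{9}
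$$

For $\kappa\le1$, the linear map from these amplitudes to those of the leakage model is a contraction, because $|z+z'|^2/4\le(|z|^2+|z'|^2)/2$. Eve can thus implement it with passive optics. Security for (9) implies security in the leakage model, and in the actual setup, for every $\kappa$.

We parametrize the phases by two angles $a,b$ and phase factors $u,v$:

$$
\begin{aligned}
\text{OIL:}&\quad (z_1,z_2,z_3)=u\,(e^{2ia},-1,e^{2ib}),\\
\text{passive:}&\quad (z_1,z_2,z_3,z_4)=(ue^{ia},-ue^{-ia},ve^{ib},-ve^{-ib}).
\end{aligned}\tag{10}
$$

In both cases $\mu_e=\mu\sin^2a$ and $\mu_l=\mu\sin^2b$. Fix an integer $m\ge2$ and a number $0<\delta<1/2$, and set

$$
t=\frac{\delta}{m},\qquad w(a)=\Big(\frac{\sin ma}{m\sin a}\Big)^2,\qquad \tau=\frac{4\mu^m}{m!}.
$$

The idea is the following. Except with probability $\tau$, each pulse contains fewer than $m$ photons. Any amplitude that Eve produces is then a trigonometric polynomial of degree $O(m)$ in $a$ and $b$. The users bound its size in a region of width about $1/m$ by monitoring the gain there. On the smaller scale $t$ it must then be almost affine, and this ties the phase errors to observed errors. The loss enters only through the requirement that $\tau$ be much smaller than the gain.

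### B. Protocol

1. *State preparation.* Each conclusive round belongs to the key class $K$, a test class $T_e$ or $T_l$, or the monitor class $M$. Their probabilities among the conclusive rounds are $p_K,p_T,p_T,p_M$. Transmission stops after $N$ conclusive rounds.
   - *OIL.* Alice draws a uniform sign $\sigma$, which is her bit in class $K$. She sets $(a,b)=(t,\sigma t)$ in $K$, $(t,0)$ in $T_e$ and $(0,\sigma t)$ in $T_l$. In $M$ she draws $a$ and $b$ from $8m-7$ equally spaced points of the circle, with probability proportional to $w(a)^2w(b)^2$.
   - *Passive.* Alice keeps only rounds with $|\sin\phi|\le\delta$ and tosses a fair coin during post-processing. On heads, she assigns the round to $M$ with probability $w(a)^2w(b)^2$, which depends only on $\mu_e$ and $\mu_l$. On tails, she takes $|a|,|b|\le\pi/2$. She calls an angle *high* if its modulus lies in $[(1-\delta)t,t]$ and *low* if its modulus is at most $\delta t$. The pairs (high, high), (high, low) and (low, high) define $K$, $T_e$ and $T_l$. Her bit is the sign of $\cos\phi$. Unassigned rounds are inconclusive.
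2. *Measurement.* With probability $q$ Bob measures the time bin. Otherwise he interferes the two bins to obtain his bit.
3. *Sifting.* Bob announces his bases and detections. Alice discards each conclusive round with probability $p_0$ and announces the class of the others. The sifted key consists of the $N_K$ detected rounds of class $K$ that Bob measured interferometrically.
4. *Parameter estimation.* The users count the detections $N_M$ in class $M$. They also count the number $N_{\rm err}$ of late outcomes in $T_e$ and early outcomes in $T_l$.
5. *Post-processing.* They correct errors with $\lambda_{\rm EC}$ bits, a number fixed by the announced data. They then verify the keys and apply two-universal hashing.

### C. Security

For prefixed $\epsilon\in(0,1)$ and $\theta\in(0,1]$, let $B(x)=(1+\theta)[x+\theta^{-1}\ln(1/\epsilon)]$. Let $r^2=1/p_K+1/p_T+(32\delta^2)^2/p_M$, and define

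$$
U=B\!\left(\frac{(1-q)p_K}{(1-\delta^2)^2}\left[\sqrt{\frac{B(N_{\rm err})}{q\,p_T}}+32\delta^2\sqrt{\frac{B(N_M)}{p_M}}+r\sqrt{\frac{B(B(Np_0\tau))}{p_0}}\right]^2\right).\tag{11}
$$

**Result 4 (Finite-key security for any extinction ratio).** *For both transmitters and every $\kappa\le1$, a key of length*

$$
\ell=\max\Big\{0,\Big\lfloor N_K\big[1-h(U/N_K)\big]-\lambda_{\rm EC}-2\log_2\tfrac1{2\epsilon_{\rm PA}}-\log_2\tfrac2{\epsilon_{\rm EV}}\Big\rfloor\Big\}\tag{12}
$$

*is $(2\sqrt{5\epsilon}+\epsilon_{\rm PA}+\epsilon_{\rm EV})$-secure against general attacks. Here $\epsilon_{\rm EV}$ is the failure probability of error verification and $\epsilon_{\rm PA}>0$ is arbitrary.*

The proof is in Appendix C. It allows Eve to know $u$, so the OIL transmitter does not need a random global phase.

## V. Performance

We consider an overall transmittance $\eta$ and two threshold detectors with dark-count probability $p_d$. Misalignment sends a fraction $e_d$ of the light to the wrong detector. As in [6], Bob does not measure the residual time slots. A signal of intensity $I$ has gain $1-(1-p_d)^2e^{-\eta I}$.

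### A. Decoy-state protocol

We use the parameters of [6], namely $p_d=10^{-6}$, $e_d=0$, $f=1.16$ and 0.2 dB/km. We fix $\mu=I_0=0.5$ and $I_1=0.05$ without optimization.

The $n$-photon yields of this channel obey $Y_n\le nY_1$, where $Y_1=1-(1-p_d)^2(1-\eta)$. Hence

$$\mathcal L[F]\ge Y_1\big[1-c_0I_0(e^{I_0}-1)+c_1I_1(e^{I_1}-1)\big].$$

Also $E_{I_1}Q_{I_1}\le E_0Q_0\le p_d$ and $\nu_I\le\mu_L$. Equations (4) and (5) then give

$$
Y^{\rm L}\ge0.984\,Y_1-\mu_L\big(1.14+4.7\sqrt{Q_{I_0}}+38\mu_L\big),\qquad
\Gamma^{\rm U}\le1.03\,p_d+10\mu_L^2+\frac{\kappa p_d}{\mu_L}.
$$

Direct substitution yields the following values, rounded conservatively.

| Distance | IM attenuation | Passive $Y^{\rm L}/Y_1$ | Passive $\Gamma^{\rm U}/Y^{\rm L}$ | OIL $Y^{\rm L}/Y_1$ | OIL $\Gamma^{\rm U}/Y^{\rm L}$ | OIL rate |
|---|---|---|---|---|---|---|
| 100 km | 30 dB | 0.83 | 0.15% | 0.90 | 0.07% | $2.7\times10^{-3}$ |
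| 150 km | 40 dB | 0.85 | 0.25% | 0.92 | 0.34% | $2.5\times10^{-4}$ |
| 200 km | 50 dB | 0.86 | 2.3% | 0.92 | 3.3% | $1.4\times10^{-5}$ |

In each row the attenuation exceeds the channel loss by only 10 dB. We have not recomputed the linear programs of [6], whose 70–90 dB figures refer to the entire rate curve. The exact comparison with other analyses is given by Eq. (8).

### B. Protocol without attenuation

**Result 5 (Almost linear scaling).** *Suppose that $(1+f)h(e_d)<1$. There are constants $c,\eta_0>0$, depending only on $e_d$ and $f$, with the following property. For every $\kappa\le1$, every $\eta\le\eta_0$ and every $p_d\le c\eta/\ln(1/\eta)$, the protocol of Sec. IV achieves the asymptotic rates per emitted round*

$$
R_{\rm OIL}\ge\frac{c\,\eta}{\ln(1/\eta)},\qquad R_{\rm passive}\ge\frac{c\,\eta}{\ln^3(1/\eta)}.\tag{13}
$$

The proof, in Appendix D, uses $m=\lceil2\ln(1/\eta)\rceil$ and $\mu=m/8$. Each controlled phase of the OIL transmitter therefore takes only $O(\ln(1/\eta))$ values. At the expected counts, $N=O(\eta^{-1}\ln(1/\eta)\ln(1/\epsilon))$ conclusive rounds suffice.

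No protocol on two lossy modes can exceed $-2\log_2(1-\eta)$ [18], so (13) is optimal up to the logarithms. For every fixed $\kappa$, the ratio of $R_{\rm OIL}$ to the upper bound $4\eta^2/\kappa$ of Result 3 diverges as $\eta\to0$.

We stress that Result 5 concerns scaling. Our estimates require $\delta\lesssim0.02$, which makes $c$ very small. With a good IM and at present-day losses, Result 2 gives much higher rates.

## VI. Conclusions

We have shown that the residual pulses of modulator-free transmitters reduce the certified single-photon yield only linearly in their intensity. For the OIL decoy-state protocol this cost is unavoidable in the leakage model, and it leads to a quadratic scaling with the transmittance. A different choice of states restores an almost linear scaling, even if Eve receives the laser pulses before the interferometer. All our results assume the exact coherent-state model of [6]. It remains open whether the logarithms in (13) are necessary, and how far the constant can be improved.

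## Appendix A: Decoy-state bounds

### 1. Proof of Result 1

Averaging over $\vartheta$ and $s$ in (3) gives $e^I\rho_I=\sum_{n\ge0}\sum_{p=0,1}\hat P[|\varphi_{n,p}\rangle]$, where

$$
|\varphi_{n,p}\rangle=e^{-\mu_L/2}\sum_{\substack{0\le k\le n\\ k\equiv p\ ({\rm mod}\ 2)}}\frac{[(1+\kappa)I]^{(n-k)/2}(i\sqrt{\nu_I})^k}{\sqrt{(n-k)!\,k!}}\,|n-k,k\rangle .
$$

Therefore

$$
F_I=y_0+\nu_Iy_D+Iy+G^{\rm ev}_I+G^{\rm odd}_I.\tag{A1}
$$

The numbers $y_0,y_D\in[0,1]$ come from $|0,0\rangle$ and $|0,1\rangle$ and do not depend on $I$. The nonnegative terms $G_I^{\rm ev}$ and $G_I^{\rm odd}$ collect the blocks with $n\ge2$ and $p=0$ or $p=1$, respectively.

The functional $\mathcal L$ maps constants to 0 and $I$ to 1, and $c_1>c_0$. Dropping nonpositive terms, we obtain

$$
\mathcal L[F]\le y+c_1G^{\rm odd}_{I_1}+c_1G^{\rm ev}_{I_1}-c_0G^{\rm ev}_{I_0}.\tag{A2}
$$

The odd term is at most the weight of its blocks:

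$$
G_I^{\rm odd}\le e^{I-\nu_I}\sinh\nu_I-\nu_Ie^{-\mu_L}\le\nu_I(e^I-1+\mu_L).
$$

For the even term, let $H_I$ be the value of $G_I^{\rm ev}$ when only the components with $k=0$ are kept. The omitted components have total squared norm $e^{I-\nu_I}(\cosh\nu_I-1)\le e^I\nu_I^2/2$. By the triangle inequality,

$$
\big|\sqrt{G_I^{\rm ev}}-\sqrt{H_I}\big|\le\nu_I\sqrt{e^I/2}.
$$

Now $H_I$ is a power series in $I$ with nonnegative coefficients and no terms below $I^2$. Since $c_1I_1^2=c_0I_0^2$, we have $c_1H_{I_1}\le c_0H_{I_0}$. Thus $\sqrt{c_1G^{\rm ev}_{I_1}}\le\sqrt{c_0G^{\rm ev}_{I_0}}+d$. Squaring, using $G^{\rm ev}_{I_0}\le F_{I_0}$ and substituting into (A2) proves (4).

At $I=0$ the blocks with $n\ge2$ have weight at most $\mu_L^2/2$. Equation (A1) then gives $F_{I_1}-F_0\ge I_1(y-\kappa y_D)-\mu_L^2/2$ and $\mu_Ly_D\le F_0$. This proves (5). ∎

### 2. Proof of Result 2

Suppose first that Eve applies the same channel in every round. Detections and errors are then described by operators $0\le\Pi\le\mathbb1$ on the emitted modes. The right side of (4) is convex in $F$ and that of (5) is concave. Both bounds thus survive averaging over the bit value and over $s_es_l$.

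The states $|1,0\rangle_{SD}$ are the virtual states of the single-photon key emissions. Per round, these emissions therefore produce detections with probability at least $p_1Y^{\rm L}$, and phase errors with probability at most $p_1\Gamma^{\rm U}$.

For a general attack, purify each round with an ancilla $A$ that holds the setting, the single-photon tag, the virtual qubit and a shield. Its marginal $\rho_A$ is fixed. Let the users measure the rounds sequentially. Let $\bar\rho_{AB}$ be the average over rounds of the state of a round conditioned on all previous outcomes. By Azuma's inequality, the frequencies of any finite set of events approach their probabilities under $\bar\rho_{AB}$, uniformly over attacks.

Choose a finite-rank projector $P$ with $\mathrm{Tr}[P\rho_A]\ge1-\zeta$. In the discarded rounds, let Alice virtually measure $P$, followed by an informationally complete measurement on its range. These outcomes are independent and identically distributed whatever Eve does. Hence $P\bar\rho_AP\to P\rho_AP$ in probability. The gentle-measurement lemma gives $\|\bar\rho_A-\rho_A\|_1\le4\sqrt\zeta+o(1)$.

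By Uhlmann's theorem, $\bar\rho_{AB}$ is within $O(\zeta^{1/4})+o(1)$ in trace norm of a state whose marginal is exactly $\rho_A$. Every such state arises from a single-round channel. As $\zeta$ is arbitrary and the bounds are continuous, they hold asymptotically for general attacks.

Finally, $n_1$ detected single-photon key emissions with phase-error rate at most $e_{\rm ph}$ yield asymptotically $n_1[1-h(e_{\rm ph})]$ secret bits, minus the cost of error correction [7,19]. This is (6). ∎

## Appendix B: Proof of Result 3

We construct a photon-number-splitting attack [20] that uses the leakage to conceal itself. Eve measures the total photon number $n$ in the modes $e,l$ without demolition. She also counts the photons in $D$ and in $|-\rangle$.

Let $\mathcal E$ be the event of one photon in $D$ and none in $|-\rangle$. For every setting of intensity $I$, this event is independent of $n$ and has probability $\mu_Le^{-\mu_L}(1-I/\mu)$. Eve forwards each signal photon with probability $\eta$ and keeps the others, with two modifications:

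- If $n=1$, she forwards the photon with probability $\eta-g+ge^{\mu_L}/\mu_L$ when $\mathcal E$ occurs, and $\eta-g$ otherwise.
- If $n=2$, she raises the probability of forwarding exactly one photon by $2g/\mu$. She lowers that of forwarding none by the same amount.

The definition of $g$ makes these valid probabilities. The first modification lowers the probability that Bob receives one photon by $Ie^{-I}\cdot gI/\mu$. The second raises it by $\tfrac12I^2e^{-I}\cdot2g/\mu$. The two cancel, so Bob receives exactly the honest state for every setting.

The two key modes are orthogonal, so any retained signal photon reveals Alice's bit. If Eve forwards nothing, Bob's outcome is independent of that bit given her record. The conditional mutual information $I(A{:}B|E)$ of a key round is therefore at most the probability that $n\ge1$ and all $n$ photons are forwarded:

$$
\mu e^{-\mu}(\eta-g)+\sum_{n\ge2}e^{-\mu}\frac{(\eta\mu)^n}{n!}\le\mu e^{-\mu}(\eta-g)+\eta^2 .
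$$

For independent repetitions, the secret-key rate is at most $I(A{:}B|E)$, even with two-way public communication [21]. This proves (7).

If $g=\eta$, then $R\le\eta^2$. Otherwise, either $\mu e^{-\mu}\le\mu e^{-\kappa\mu}<\eta/[(1-\eta)\kappa]$ or $\mu<2\eta/(1-\eta)^2$. For $\eta\le0.1$, each case gives $R\le4\eta^2/\kappa$. ∎

## Appendix C: Proof of Result 4

### 1. Entanglement-based description

We tell Eve in advance which rounds are inconclusive, and ignore those rounds. Each conclusive round can be generated as follows. First draw a *frame* $(u,v,a_0,b_0,s)$. Independently, draw the class and a uniform sign $\sigma$. Then set

$$
K:(a,b)=(a_0,\sigma b_0),\qquad T_e:(a,b)=(a_0,\sigma s),\qquad T_l:(a,b)=(s,\sigma b_0).
$$

In class $M$, draw $(a,b)$ with density $w(a)^2w(b)^2/\langle w^2\rangle^2$. Here $\langle\cdot\rangle$ is the uniform average over the grid (OIL) or over the circle (passive).

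For the OIL transmitter, take $a_0=b_0=t$ and $s=0$.

For the passive transmitter, uniform $(u,v,a,b)$ in (10) give independent uniform phases. This holds both when $a,b$ range over the circle, which we use for $M$, and when they range over $[-\pi/2,\pi/2]$, which we use otherwise. The condition $|\sin\phi|\le\delta$ reads $|\mathrm{Im}(v/u)|\le\delta$ and does not involve $a$ or $b$. So we take $(u,v)$ uniform on this set. We take $|a_0|$ and $b_0$ uniform on $[(1-\delta)t,t]$ and $|s|$ uniform on $[0,\delta t]$, all independently. Finally, $a_0$ and $s$ receive a common uniform sign. This reproduces the distribution of every class. Alice's bit equals $\sigma$ up to a relabeling fixed by the frame.

In both cases

$$
|a_0|\le t,\qquad |s|\le b_0\le t,\qquad |a_0-s|\le t.\tag{C1}
$$

We reveal all frames to Eve and condition on them. Alice then equivalently prepares, independently in each round,

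$$
|\Psi\rangle=\sum_{C\in\{K,T_e,T_l\}}\sum_{\sigma=\pm1}\sqrt{\frac{p_C}{2}}\,|C,\sigma\rangle|\psi_{C,\sigma}\rangle\ \oplus\ \frac{\sqrt{p_M}}{\langle w^2\rangle}\,\Phi ,
$$

where $\Phi(a,b)=w(a)w(b)|\psi(a,b)\rangle$. The monitor part of the ancilla is the space of square-integrable functions of $(a,b)$ under the uniform average.

Put $n_0=4(m-1)$. In both cases the functions $|j,k\rangle=e^{i(ja+kb)}$ with $|j|,|k|\le n_0$ are orthonormal, since the grid has $2n_0+1$ points.

Write $|C\pm\rangle=(|C,+1\rangle\pm|C,-1\rangle)/\sqrt2$. In the sifted rounds of the virtual protocol, Alice measures in the basis $|K\pm\rangle$. Bob measures the time bin, with operators $\Pi_e$ and $\Pi_l$. This is allowed because his detection operator $\Pi_e+\Pi_l$ is independent of the basis. A phase error is an outcome $(+,l)$ or $(-,e)$.

### 2. Two approximate linear relations

The function $w$ is a rescaled Fejér kernel, $w(a)=m^{-2}\sum_{|k|<m}(m-|k|)e^{2ika}$. It is even and lies in $[0,1]$. From this expansion,

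$$
\langle w^2\rangle=\frac{2m^2+1}{3m^3}\in\Big[\frac2{3m},\frac3{4m}\Big],\qquad \langle w^2\sin^2a\rangle=\frac{\langle w\sin^2ma\rangle}{m^2}=\frac1{2m^3}.\tag{C2}
$$

The grid reproduces these averages because the degrees are below $8m-7$. Also, $w(a_0)w(b_0)\ge(1-\delta^2/6)^4\ge1-\delta^2$.

Define

$$
\gamma^+_{jk}=e^{ija_0}(\cos kb_0-\cos ks),\qquad \gamma^-_{jk}=i(e^{ija_0}-e^{ijs})\sin kb_0 ,
$$

and the following functionals on the ancilla, with sums over $|j|,|k|\le n_0$:

$$
\begin{aligned}
\langle\chi_+|&=\frac{w(a_0)w(b_0)}{\sqrt{p_K}}\langle K+|-\frac{w(a_0)w(s)}{\sqrt{p_T}}\langle T_e+|-\frac{\langle w^2\rangle}{\sqrt{p_M}}\sum\gamma^+_{jk}\langle j,k|,\\
\langle\chi_-|&=\frac{w(a_0)w(b_0)}{\sqrt{p_K}}\langle K-|-\frac{w(s)w(b_0)}{\sqrt{p_T}}\langle T_l-|-\frac{\langle w^2\rangle}{\sqrt{p_M}}\sum\gamma^-_{jk}\langle j,k|.
\end{aligned}\tag{C3}
$$

By (C1), $|\gamma^+_{jk}|\le k^2t^2/2$ and $|\gamma^-_{jk}|\le|jk|t^2$. With $\Lambda=2n_0+1<8m$, we have $\sum_kk^2\le\Lambda^3/12$ and $\sum_kk^4\le\Lambda^5/80$. Both coefficient vectors thus have Euclidean norm at most $t^2\Lambda^3/12$. With (C2), this gives

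$$
\langle w^2\rangle\,\|\gamma^\pm\|\le32\delta^2,\qquad \|\chi_\pm\|\le r.\tag{C4}
$$

Let $P_{<m}$ project onto fewer than $m$ photons in every pulse. A Poisson variable of mean $\mu$ is at least $m$ with probability at most $\mu^m/m!$. Hence $\|(\mathbb1-P_{<m})\Psi\|^2\le\tau$.

By (10), $P_{<m}|\psi(a,b)\rangle$ is a trigonometric polynomial of degree at most $2(m-1)$ in each variable. So $\Phi'=P_{<m}\Phi$ has degree at most $n_0$ in each variable. Denote its Fourier coefficients by $\Phi'_{jk}$. Then

$$
\langle\chi_+|P_{<m}|\Psi\rangle=\frac{\Phi'(a_0,b_0)+\Phi'(a_0,-b_0)}2-\frac{\Phi'(a_0,s)+\Phi'(a_0,-s)}2-\sum\gamma^+_{jk}\Phi'_{jk}=0,
$$

$$
\langle\chi_-|P_{<m}|\Psi\rangle=\frac{\Phi'(a_0,b_0)-\Phi'(a_0,-b_0)}2-\frac{\Phi'(s,b_0)-\Phi'(s,-b_0)}2-\sum\gamma^-_{jk}\Phi'_{jk}=0.
$$

Let $W$ project the ancilla onto the span of $|\chi_+\rangle$ and $|\chi_-\rangle$. It follows that

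$$
\langle\Psi|W|\Psi\rangle\le\tau.\tag{C5}
$$

### 3. Single-round inequality

Take *any* joint state of the ancilla and Bob's system, with purification $|\Theta\rangle$. Suppose that Bob measures the time bin. Let $P_{\rm ph}$, $P_{\rm err}$ and $P_M$ be the probabilities of a phase error, a test error and a monitor detection. Let $P_W=\|W\Theta\|^2$.

The vector $\sqrt{\Pi_l}\langle K+|\Theta\rangle\oplus\sqrt{\Pi_e}\langle K-|\Theta\rangle$ has squared norm $P_{\rm ph}$. Multiply it by $w(a_0)w(b_0)/\sqrt{p_K}$ and use (C3) to write it as a sum of three vectors.

- The test part has squared norm at most $P_{\rm err}/p_T$.
- The monitor part has squared norm at most $(32\delta^2)^2P_M/p_M$. This follows from (C4) and the Cauchy–Schwarz and Bessel inequalities.
- The part that contains $\langle\chi_\pm|=\langle\chi_\pm|W$ has squared norm at most $r^2P_W$, because $\Pi_e+\Pi_l\le\mathbb1$.

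The triangle inequality gives

$$
(1-\delta^2)\sqrt{P_{\rm ph}/p_K}\le\sqrt{P_{\rm err}/p_T}+32\delta^2\sqrt{P_M/p_M}+r\sqrt{P_W}.\tag{C6}
$$

### 4. General attacks

After Eve's attack, the users measure the rounds sequentially. In the discarded rounds Alice measures $\{W,\mathbb1-W\}$, as in [10,15], and obtains the outcome $W$ in $N_W$ of them.

For each count $N_x$, let $\bar N_x$ be the sum over rounds of the probability of its event, conditioned on the previous outcomes. Inequality (C6) holds for every conditional state. We sum over rounds with Minkowski's inequality and include the probabilities $q$ and $p_0$:

$$
\frac{(1-\delta^2)\sqrt{\bar N_{\rm ph}}}{\sqrt{(1-q)p_K}}\le\sqrt{\frac{\bar N_{\rm err}}{q\,p_T}}+32\delta^2\sqrt{\frac{\bar N_M}{p_M}}+r\sqrt{\frac{\bar N_W}{p_0}}.\tag{C7}
$$

For adapted indicator variables and any real $\lambda$, iterated conditioning gives $\mathbb E\exp[\lambda N_x-(e^\lambda-1)\bar N_x]\le1$. Apply Markov's inequality with $\lambda=\pm\theta$, and use $e^\theta-1\le\theta(1+\theta)$ and $1-e^{-\theta}\ge\theta/(1+\theta)$. This shows that each of $N_x\le B(\bar N_x)$ and $\bar N_x\le B(N_x)$ fails with probability at most $\epsilon$. We use the first for $x={\rm ph}$ and the second for $x={\rm err},M,W$.

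The distribution of $N_W$ depends only on Alice's reduced state, which is a product state that Eve cannot change. By (C5), $N_W$ is a sum of independent indicators with total mean at most $Np_0\tau$. So $N_W\le B(Np_0\tau)$ except with probability $\epsilon$.

Substituting these five bounds into (C7) gives $\Pr[N_{\rm ph}>U]\le5\epsilon$.

We conclude with Theorem 1 of [22], in the form stated in [10]. Suppose that a function $U$ of the announced data bounds the number of phase errors except with probability $\epsilon'$. Then the key length (12) is $(2\sqrt{\epsilon'}+\epsilon_{\rm PA}+\epsilon_{\rm EV})$-secure. Taking $\epsilon'=5\epsilon$ completes the proof. ∎

## Appendix D: Proof of Result 5

Set $m=\lceil2\ln(1/\eta)\rceil$, $\mu=m/8$ and $q=p_0=1/2$. Since $m!\ge(m/e)^m$ and $e^2<8$, we have $\tau\le4e^{-m}\le4\eta^2$. Define

$$x=\eta\mu t^2=\frac{\delta^2\eta}{8m},$$

and assume $p_d\le\delta^2x$. All limits below are for $\eta\to0$ at fixed $\delta$.

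*Class probabilities.* For the OIL transmitter, take the four classes equally likely. For the passive one, let $p_\phi=\frac2\pi\arcsin\delta$. Each of $K,T_e,T_l$ occurs with probability $\frac12p_\phi(2\delta t/\pi)^2$, and $M$ with probability $\frac12p_\phi\langle w^2\rangle^2$. All four are $\Theta(m^{-2})$. In both cases $p_K,p_T,p_M$ are bounded below independently of $\eta$. Thus $r=O(1)$ and $r^2\tau=o(x)$.

*Expected statistics.* An error requires a click of the wrong detector. Its probability is at most $p_d+\eta(I_{\rm wrong}+e_dI_{\rm right})$, where the intensities refer to Alice's output.

In class $K$, $I_{\rm wrong}\le2\mu t^4$ for the OIL transmitter, and $I_{\rm wrong}\le\frac32\mu\delta^2t^2$ for the passive one. The key gain and error rate therefore satisfy

$$
Q_K\ge2x(1-\delta)^2[1-o(1)],\qquad E_KQ_K\le2x(e_d+2\delta^2).
$$

In the test classes $I_{\rm wrong}\le\mu\delta^2t^2$. The sum $\Gamma$ of their two error probabilities is thus at most $2x(e_d+2\delta^2)$.

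By (C2), the mean of $\sin^2a$ in class $M$ is at most $3/(4m^2)$. The monitor gain obeys

$$
Q_M\le2p_d+\frac{3\eta\mu}{2m^2}\le x\Big(2\delta^2+\frac3{2\delta^2}\Big),
$$

so $32\delta^2\sqrt{Q_M}\le29\delta\sqrt{2x}$ for $\delta<1/2$.

*Rate.* Let $N\to\infty$ and then $\theta\to0$ in (11). The bound $e_{\rm ph}=U/N_K$ satisfies

$$
\sqrt{e_{\rm ph}}\le\frac{\sqrt\Gamma+32\delta^2\sqrt{Q_M}+r\sqrt{2\tau}}{(1-\delta^2)\sqrt{Q_K}}\le\frac{\sqrt{e_d+2\delta^2}+29\delta}{(1-\delta^2)(1-\delta)}+o(1).
$$

The limiting bounds on $e_{\rm ph}$ and $E_K$ both tend to $e_d$ as $\delta\to0$. Since $(1+f)h(e_d)<1$, we can fix $\delta$ so that $1-h(e_{\rm ph})-fh(E_K)$ exceeds a positive constant for all small $\eta$.

The rate per conclusive round is then $\Omega(x)=\Omega(\eta/m)$. All OIL rounds are conclusive, and a fraction $\Theta(m^{-2})$ of the passive rounds are. This proves (13), once $c$ is also small enough to ensure $p_d\le\delta^2x$.

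For finite $N$, fix a small constant $\theta$ and take $\epsilon_{\rm PA}=\epsilon_{\rm EV}=\epsilon\le1/2$. The additive terms in $B$ and in (12) are $O(\ln(1/\epsilon))$, while the expected value of $N_K$ is $\Omega(Nx)$. At the expected counts, the same scaling therefore holds once $Nx$ exceeds a sufficiently large multiple of $\ln(1/\epsilon)$. ∎
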